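\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}_{\vartheta}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Compactness of localized operators via step kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Stockdale and Waters that localized operators are bounded between weighted modulation spaces, and are compact under a weak compactness condition. We replace the Gabor matrix, on each cell of a finite grid, by a value of least modulus. The resulting operators have finite rank, and they converge in norm by dominated convergence and the same inequality that gives boundedness. No compactness criterion is needed, and the argument also covers infinite exponents.
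\end{abstract}

\maketitle

\section{Introduction}\label{Section:Introduction}

A basic problem in the theory of pseudodifferential operators is to read off boundedness and compactness from the symbol. The Calder\'on--Vaillancourt theorem \cite{CV1972} derives $L^2(\R^n)$ bounds from finitely many bounded derivatives, and Sj\"ostrand \cite{S1994} found that the derivatives can be traded for membership in the modulation space $M^{\infty,1}(\R^{2n})$. For the Weyl quantization
$$
    Op^{\mathrm{W}}(\sigma)f(x) = \iint_{\R^{2n}} \sigma\Big(\frac{x+y}{2},\xi\Big)e^{2\pi i (x-y)\cdot\xi}f(y)\,dy\,d\xi,
$$
the following is known.

\begin{known}\label{WeylTheorem}
Let $p,q\in[1,\infty)$ and $\sigma\in M^{\infty,1}(\R^{2n})$. Then $Op^{\mathrm{W}}(\sigma)$ is bounded on $M^{p,q}(\R^n)$, and it is compact whenever the short-time Fourier transform of $\sigma$ vanishes at infinity.
\end{known}

\noindent The boundedness is \cite[Theorem 14.5.2]{G2001}. The compactness goes back to B\'enyi, Gr\"ochenig, Heil, and Okoudjou \cite[Proposition 2.3]{BGHO2005}, who worked with the Kohn--Nirenberg quantization.

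Gr\"ochenig \cite{G2006} characterized $M^{\infty,1}(\R^{2n})$ by the off-diagonal decay of the Gabor matrix of $Op^{\mathrm{W}}(\sigma)$. Stockdale and Waters took such decay as the definition of a localized operator. Their main result \cite[Theorem 1.1]{SW2024} is the following abstract form of Theorem \ref{WeylTheorem}, which applies to Fourier integral operators as well.

\begin{known}\label{SWTheorem}
Fix $p,q\in[1,\infty)$, nonzero $g_1,g_2\in\St(\R^n)$, a bi-Lipschitz diffeomorphism $\chi$ of $\R^{2n}$, an admissible weight $\nu$, and a $\nu$-moderate weight $m$. Every $(\nu,\chi,g_1,g_2)$-localized operator $T:\St(\R^n)\to\St'(\R^n)$ is bounded from $M^{p,q}_{m,\chi}(\R^n)$ to $M^{p,q}_m(\R^n)$. It is compact between these spaces provided that it is also $(\chi,g_1,g_2)$-weakly compact.
\end{known}

\noindent The terminology is recalled in Section \ref{Section:Proof}. The proof of compactness in \cite{SW2024} splits the Gabor matrix into parts near and far from the diagonal, in order to show that the image of the unit ball has uniformly small tails in phase space. It then appeals to the description of compact subsets of modulation spaces due to D\"orfler, Feichtinger, and Gr\"ochenig \cite[Theorem 5]{DFG2002}.

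We replace both steps by one explicit approximation, which proves slightly more.

\begin{thm}\label{MainTheorem}
Let $p,q\in[1,\infty]$, and let $g_1,g_2,\chi,\nu,m$ be as in Theorem \ref{SWTheorem}. Every $(\nu,\chi,g_1,g_2)$-localized operator $T$ has a bounded extension $\widetilde T:M^{p,q}_{m,\chi}(\R^n)\to M^{p,q}_m(\R^n)$, given by \eqref{Factorization} below, and this is its only bounded extension when $p,q<\infty$. If also
\begin{equation}\label{Vanishing}
    \lim_{z\to\infty}\langle T\pi(\chi^{-1}(z-v))g_1,\pi(z)g_2\rangle=0\quad\text{for each } v\in\R^{2n},
\end{equation}
then $\widetilde T$ is compact and is a norm limit of finite-rank operators.
\end{thm}

\noindent Weak compactness asks that \eqref{Vanishing} hold locally uniformly in $v$, so Theorem \ref{MainTheorem} contains Theorem \ref{SWTheorem}.

The idea is as follows. The operator $T$ factors through the integral operator whose kernel $k$ is its Gabor matrix. The norm of an integral operator is controlled by a weighted integral of the suprema of its kernel along the diagonals. On each cell of a finite grid, replace $k$ by a value of \emph{least modulus}. This gives an operator of finite rank, and the error in the kernel is at most $2|k|$. The error therefore inherits both hypotheses on $k$, uniformly over all grids, and dominated convergence finishes the proof. This is Proposition \ref{KernelProp}. Its first half also supplies the facts about $M^{p,q}_{m,\chi}(\R^n)$ that give the theorem its meaning, so we use no result of \cite{SW2024}.

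\begin{rem}
The closest earlier argument is that of Fern\'andez, Galbis, and Primo \cite[Sections 2.4 and 3.1]{FGP2019}. They factor a Fourier integral operator through its Gabor matrix on a lattice, and write that matrix as an absolutely convergent sum of diagonals, each of which is compact if its entries tend to zero. Our factorization and condition \eqref{Vanishing} are continuous analogues of theirs. They also treat infinite exponents and prove a converse. Their argument uses discrete Gabor frames, Schwartz windows, polynomial weights, and a discretization of $\chi$, and it needs a further condition on the phase when $p\ne q$. It does not carry over directly to integral operators, where a single diagonal is a translation followed by a multiplication and is compact only if it is zero.
\end{rem}

\begin{rem}
The boundedness estimate below is the weighted Young inequality, as in \cite{SW2024}, and the analysis and synthesis maps are standard tools of coorbit theory \cite{FG1989}. Approximation of kernels by step functions is classical. On unweighted $L^2$, the compactness in Proposition \ref{KernelProp} is familiar from the crossed product form of the Stone--von Neumann theorem \cite[Chapter 4]{W2007}. For pseudodifferential operators, one can instead approximate the symbol by test functions; see \cite{BGHO2005} and the recent paper \cite{NPTT2026}. For $\chi=\mathrm{id}$, $p=q$, Gaussian windows, and trivial weights, Fulsche \cite{F2023} obtains compactness from the theory of the Toeplitz algebra on Fock spaces.
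\end{rem}

Section \ref{Section:Proof} contains the definitions and the proof of Theorem \ref{MainTheorem}. In Section \ref{Section:Application}, we illustrate the hypotheses by recovering Theorem \ref{WeylTheorem}.

\section{Finite-rank approximation of localized operators}\label{Section:Proof}

We follow the notation of \cite{SW2024}. For $z=(x,\xi)\in\R^{2n}$, put
$$
    \pi(z)g(y):=e^{2\pi i\xi\cdot y}g(y-x)\quad\text{and}\quad V_gf(z):=\langle f,\pi(z)g\rangle,
$$
so that $|\langle\pi(w)f,\pi(z)g\rangle|=|V_gf(z-w)|$. With $\varphi(x):=2^{n/4}e^{-\pi|x|^2}$ and $\vartheta(z):=e^{|z|}$, let $\St=\St(\R^n)$ be the Banach space of $f\in L^2(\R^n)$ for which $\|f\|_{\St}:=\|\vartheta V_\varphi f\|_{L^1}$ is finite, and let $\St'$ be its antidual. A \emph{window} is a function $g\in\St$ with $\|g\|_{L^2}=1$. Rescaling $g_1$ and $g_2$ changes only constants, so we assume that they are windows.

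We use two textbook facts about a window $g$; see \cite[Chapters 11 and 12]{G2001}. The map $z\mapsto\pi(z)g$ is continuous from $\R^{2n}$ to $\St$, and the inversion formula
\begin{equation}\label{Inversion}
    f=\int_{\R^{2n}}V_gf(z)\,\pi(z)g\,dz
\end{equation}
holds as a Bochner integral in $\St$ for $f\in\St$, and in the weak$^*$ sense for $f\in\St'$.

A positive continuous function $\nu$ on $\R^{2n}$ is an \emph{admissible weight} if it is even in each coordinate, $\nu(0)=1$, $\nu(z+w)\le\nu(z)\nu(w)$, and $\nu(\ell z)^{1/\ell}\to1$ as $\ell\to\infty$, for all $z$ and $w$. A positive measurable function $m$ is \emph{$\nu$-moderate} if $m(z+w)\lesssim m(z)\nu(w)$. For the rest of the section, we fix such $\nu$ and $m$, exponents $p,q\in[1,\infty]$, and a bi-Lipschitz diffeomorphism $\chi$ of $\R^{2n}$. We write $\|L\|_{L^1_\nu}:=\|\nu L\|_{L^1}$, and we let $X:=L^{p,q}_m(\R^{2n})$ be the Banach space with norm
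$$
    \|F\|_X:=\big\|\,\|F(x,\xi)m(x,\xi)\|_{L^p(dx)}\big\|_{L^q(d\xi)}.
$$

\begin{defin}
Given a window $g$, the \emph{pullback modulation space} $M^{p,q}_{m,\chi}=M^{p,q}_{m,\chi}(\R^n)$ consists of those $f\in\St'$ for which
$$
    C_{g,\chi}f:=V_gf\circ\chi^{-1}
$$
lies in $X$. Its norm is $\|C_{g,\chi}f\|_X$, and $M^{p,q}_m:=M^{p,q}_{m,\mathrm{id}}$.
\end{defin}

The choice of window is immaterial, as we check in Proposition \ref{SpaceProp}. We begin with the main step, which involves no time-frequency analysis. For a Borel function $k$ on $\R^{2n}\times\R^{2n}$, set
$$
    A_kF(z):=\int_{\R^{2n}}k(z,w)F(w)\,dw\quad\text{and}\quad k^*(v):=\operatorname*{ess\,sup}_{z\in\R^{2n}}|k(z,z-v)|.
$$
The function $k^*$ is measurable by Tonelli's theorem.

\begin{prop}\label{KernelProp}
Suppose that $k^*\in L^1_\nu$.
\begin{enumerate}
    \item The operator $A_k$ is bounded on $X$, and $\|A_k\|\lesssim\|k^*\|_{L^1_\nu}$.
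    \item If $k$ is continuous and $\lim_{z\to\infty}k(z,z-v)=0$ for each $v$, then $A_k$ is a norm limit of finite-rank operators on $X$, and hence is compact.
\end{enumerate}
\end{prop}

\begin{proof}
Since $m$ is $\nu$-moderate, $\|F(\cdot-v)\|_X\lesssim\nu(v)\|F\|_X$. Substituting $w=z-v$ and using Minkowski's inequality, we get
$$
    \bigg\|\int_{\R^{2n}}|k(\cdot,w)F(w)|\,dw\bigg\|_X\le\int_{\R^{2n}}k^*(v)\|F(\cdot-v)\|_X\,dv\lesssim\|k^*\|_{L^1_\nu}\|F\|_X,
$$
which proves (1).

For (2), partition $[-N,N)^{2n}$ into half-open cubes of side $1/N$. For each pair $Q,Q'$ of these cubes, let $k_N$ be constant on $Q\times Q'$, equal to a value of least modulus taken by $k$ on $\overline{Q\times Q'}$. Put $k_N=0$ elsewhere. Then
$$
    |k_N|\le|k|,
$$
and $k_N\to k$ uniformly on compact sets because $k$ is continuous. The operator $A_{k_N}$ is bounded by (1), and its range lies in the span of the finitely many functions $\one_Q$. For fixed $v$ and any $R>0$, the two properties of $k_N$ give
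$$
    \limsup_{N\to\infty}\,(k-k_N)^*(v)\le2\sup_{|z|>R}|k(z,z-v)|.
$$
Letting $R\to\infty$ shows that $(k-k_N)^*\to0$ pointwise. As $(k-k_N)^*\le2k^*$, part (1) and dominated convergence yield
\[
    \|A_k-A_{k_N}\|\lesssim\|(k-k_N)^*\|_{L^1_\nu}\to0.\qedhere
\]
\end{proof}

To pass between $X$ and $M^{p,q}_{m,\chi}$, we need two standard estimates. These estimates, and the window independence and density that we deduce from them, also appear in \cite[Section 2]{SW2024}.

\begin{lemma}\label{DecayLemma}
For $g,h\in\St$, $\epsilon>0$, and $z\in\R^{2n}$, we have
$$
    |V_gh(z)|\lesssim\|g\|_{\St}\|h\|_{\St}e^{-|z|}\quad\text{and}\quad m(z)^{\pm1}\lesssim\nu(z)\lesssim_\epsilon e^{\epsilon|z|}.
$$
\end{lemma}

\begin{proof}
Using \eqref{Inversion} twice with the window $\varphi$ gives $|V_gh|\le|V_\varphi h|*|V_\varphi\varphi|*|V_g\varphi|$. The first estimate follows, since $\vartheta$ is submultiplicative, $\vartheta V_\varphi\varphi$ is bounded, and $|V_g\varphi(z)|=|V_\varphi g(-z)|$. For the second, note that $m(z)\lesssim m(0)\nu(z)$ and $m(0)\lesssim m(z)\nu(z)$. Moreover, $\nu(z)\lesssim\prod_{j=1}^{2n}\nu(\lfloor z_j\rfloor e_j)$, where the $e_j$ are the coordinate vectors, and admissibility gives $\nu(\ell e_j)\lesssim_\epsilon e^{\epsilon|\ell|/(2n)}$ for $\ell\in\Z$.
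\end{proof}

Let $\rho$ be the absolute value of the Jacobian determinant of $\chi^{-1}$, which is a bounded function. For a window $g$, define the weak$^*$ integral
$$
    D_{g,\chi}F:=\int_{\R^{2n}}\rho(w)F(w)\,\pi(\chi^{-1}(w))g\,dw.
$$
After the substitution $z=\chi^{-1}(w)$, formula \eqref{Inversion} reads $f=D_{g,\chi}C_{g,\chi}f$.

\begin{prop}\label{SpaceProp}
All windows define the same space $M^{p,q}_{m,\chi}$, with equivalent norms, and each $D_{g,\chi}$ is bounded from $X$ to $M^{p,q}_{m,\chi}$. This space contains $\St$, which is dense in it when $p,q<\infty$.
\end{prop}

\begin{proof}
Fix a window $g$ and let $h\in\St$. Since $\chi$ is Lipschitz, Lemma \ref{DecayLemma} provides $\delta>0$, depending only on $\chi$, such that
$$
    \kappa(z,w):=\langle\pi(\chi^{-1}(w))g,\pi(\chi^{-1}(z))h\rangle\quad\text{satisfies}\quad|\kappa(z,w)|\lesssim\|h\|_{\St}e^{-\delta|z-w|}.
$$
The lemma also shows that $e^{-\delta|\cdot|}$ belongs to $X$, $L^{p',q'}_{1/m}$, and $L^1_\nu$. Taking $z=\chi(0)$, we find that $C_{g,\chi}h\in X$ and, by H\"older's inequality, that $|\langle D_{g,\chi}F,h\rangle|\lesssim\|F\|_X\|h\|_{\St}$. Thus $\St\subseteq M^{p,q}_{m,\chi}$, and $D_{g,\chi}$ maps $X$ into $\St'$.

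Now let $h$ be a window. Since $C_{h,\chi}D_{g,\chi}F=A_\kappa(\rho F)$, Proposition \ref{KernelProp}(1) gives
$$
    \|C_{h,\chi}D_{g,\chi}F\|_X\lesssim\|F\|_X.
$$
This is the boundedness of $D_{g,\chi}$, and the choice $F=C_{g,\chi}f$ gives window independence. Finally, if $f\in M^{p,q}_{m,\chi}$ and $p,q<\infty$, then $F_R:=\one_{B(0,R)}C_{g,\chi}f$ tends to $C_{g,\chi}f$ in $X$ as $R\to\infty$. Hence $D_{g,\chi}F_R\to f$, and each $D_{g,\chi}F_R$ is a Bochner integral in $\St$.
\end{proof}

Operators $T:\St\to\St'$ are understood to be linear and continuous. This is implicit in \cite{SW2024}, where $T$ is moved inside the integral \eqref{Inversion}. By the uniform boundedness principle, it does not matter whether $\St'$ carries the norm or the weak$^*$ topology.

\begin{defin}
An operator $T:\St\to\St'$ has the \emph{Gabor matrix}
\begin{equation}\label{GaborMatrix}
    k(z,w):=\langle T\pi(\chi^{-1}(w))g_1,\pi(z)g_2\rangle.
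\end{equation}
It is \emph{$(\nu,\chi,g_1,g_2)$-localized} if $|k(z,w)|\le L(z-w)$ for some $L\in L^1_\nu$. It is \emph{$(\chi,g_1,g_2)$-weakly compact} if $k(z,z-v)\to0$ as $z\to\infty$, uniformly for $v$ in compact sets.
\end{defin}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
The Gabor matrix $k$ is continuous, because $T$ and the maps $z\mapsto\pi(z)g_j$ are. Localization gives $k^*\le L$, so $A_k$ is bounded on $X$ by Proposition \ref{KernelProp}(1). For $f\in\St$, apply $T$ to the Bochner integral $f=D_{g_1,\chi}C_{g_1,\chi}f$ and pair with $\pi(z)g_2$. The result is $V_{g_2}(Tf)=A_k(\rho\,C_{g_1,\chi}f)$. By \eqref{Inversion}, $T$ therefore agrees on $\St$ with the composition
\begin{equation}\label{Factorization}
    \widetilde T:\ M^{p,q}_{m,\chi}\xrightarrow{\ \rho\,C_{g_1,\chi}\ }X\xrightarrow{\ A_k\ }X\xrightarrow{\ D_{g_2,\mathrm{id}}\ }M^{p,q}_m.
\end{equation}
Proposition \ref{SpaceProp}, applied to $\chi$ and to the identity, shows that the outer maps are bounded and that the extension is unique when $p,q<\infty$. If \eqref{Vanishing} holds, then $A_k$ is compact and is a norm limit of finite-rank operators by Proposition \ref{KernelProp}(2). Both properties pass to $\widetilde T$.
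\end{proof}

\section{Application to pseudodifferential operators}\label{Section:Application}

Let $\Phi(z):=2^ne^{-2\pi|z|^2}$ be the Wigner distribution of $\varphi$. A tempered distribution $\sigma$ belongs to $M^{\infty,1}(\R^{2n})$ when $\zeta\mapsto\sup_z|V_\Phi\sigma(z,\zeta)|$ is integrable. Neither this condition nor the vanishing of $V_\Phi\sigma$ at infinity changes if $\Phi$ is replaced by another nonzero Schwartz function; this follows from the change of window inequality \cite[Lemma 11.3.3]{G2001}.

\begin{proof}[Proof of Theorem \ref{WeylTheorem}]
The operator $T=Op^{\mathrm{W}}(\sigma)$ is continuous from $\mathcal{S}(\R^n)$ to $\mathcal{S}'(\R^n)$, and hence from $\St$ to $\St'$. Take $g_1=g_2=\varphi$, $\chi=\mathrm{id}$, and $\nu\equiv m\equiv1$. By \cite[Lemma 3.1]{G2006}, the Gabor matrix \eqref{GaborMatrix} satisfies
$$
    |k(z,z-v)|=|V_\Phi\sigma(z-\tfrac v2,Jv)|,\quad\text{where } J(v_1,v_2):=(v_2,-v_1).
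$$
Thus $T$ is localized with $L(v)=\sup_z|V_\Phi\sigma(z,Jv)|$, and \eqref{Vanishing} holds if $V_\Phi\sigma$ vanishes at infinity. Theorem \ref{MainTheorem} gives both conclusions.
\end{proof}

Applications of Theorem \ref{SWTheorem} to other quantizations, three-parameter symbols, and Fourier integral operators are given in \cite[Section 3]{SW2024}.

\end{document}
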